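\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal #1}
\newcommand{\qd}{qd}

\title{On the maximum quartet distance and crossing chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Naves and Sudakov proved, with the help of a computer, that two
phylogenetic trees on $n$ leaves differ on at most $(0.69+o(1))\binom n4$
quartets. The optimal constant $\frac23$, conjectured by Bandelt and Dress,
was recently obtained by Pachter and by Gr\"unewald and Huang. We give a
short and self-contained proof of the optimal bound. It places the leaves of
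each tree on a circle, and then expands the product of the squares of two
four-term sums.
\end{abstract}

\section{Introduction}

The evolutionary relationships among a set of species, or \emph{taxa}, are
commonly described by a \emph{phylogenetic tree}: an unrooted tree whose
leaves are the taxa and whose other vertices have degree three. Such a tree
divides any four taxa into two pairs, and this division is called a
\emph{quartet}. Different data often lead to different trees, so one needs a
way to compare them. The \emph{quartet distance} $\qd(T_1,T_2)$ of Estabrook,
McMorris and Meacham~\cite{EMM} is the number of sets of four taxa that $T_1$
and $T_2$ divide differently.

How far apart can two trees be? Four taxa can be paired in three ways, so
permuting the labels of one tree at random gives expected distance
$\frac23\binom n4$. Bandelt and Dress~\cite{BanDre} proved an upper bound of
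$\frac{14}{15}\binom n4$ for $n\ge6$, and predicted that random labels are
essentially the worst case.

\begin{conjecture}[Bandelt and Dress]
\label{conj:main}
The largest value of $\qd(T_1,T_2)$ over pairs of trees on $n$ taxa is
$\left(\frac23+o(1)\right)\binom n4$.
\end{conjecture}

Alon, Snir and Yuster~\cite{ASY} lowered the constant in the upper bound to
$\frac9{10}$. The main theorem of Alon, Naves and Sudakov~\cite{ANS} is the
bound $(0.69+o(1))\binom n4$, proved by a flag algebra computation over
$3532$ pairs of trees with eight leaves. They also verified
Conjecture~\ref{conj:main} for \emph{caterpillars}, the trees whose internal
vertices form a path.

Two proofs of the full conjecture appeared in 2026. Pachter~\cite{Pachter}
embeds both trees in the plane at random and cuts the two circular orders of
the leaves at a common leaf, which produces two caterpillars. The effect of
this operation on a quartet depends on the position of the cut, and the
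resulting weights are removed by an identity for pairs of five-leaf trees.
The bound for caterpillars is then quoted from~\cite{ANS}, or deduced from a
known decomposition of the Bergsma--Dassios sign covariance
\cite{BerDas,DHS,Yan}. Gr\"unewald and Huang~\cite{GH} instead apply
inclusion--exclusion over the edges and two-edge paths of both trees, and use
determinant identities to rearrange the outcome into four families of
weighted squares.

The purpose of this paper is to give a simpler proof. We show the following
statement, which contains both theorems of~\cite{ANS} and implies
Conjecture~\ref{conj:main}.

\begin{theorem}
\label{thm:main}
Any two phylogenetic trees $T_1,T_2$ on the same $n\ge4$ taxa satisfy
\[
  \qd(T_1,T_2)\le\left(\frac23+\frac{72}{n}\right)\binom n4 .
\]
\end{theorem}

The closest earlier work is~\cite{Pachter}, to which we owe the idea of using
random plane embeddings for this problem. (Averages over the circular orders
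of a tree appear earlier in~\cite{SemSte}.) The difference is that we do not
cut the circles, and look at crossing chords instead. This helps twice.
First, all quartets now behave alike, so no fifth leaf and no weights are
needed. Second, on a circle the indicator of a crossing is the square of a
sum of four terms of mean zero. The inequality that takes the place of the
caterpillar theorem can therefore be proved by multiplying out. The argument
involves only four points at a time, and it relies on no outside result.

Section~\ref{sec:prelim} fixes the notation and describes the random order of
the leaves. Section~\ref{sec:chords} proves the inequality for crossing
chords, and Section~\ref{sec:main} deduces Theorem~\ref{thm:main}. We close
with a remark and a question.

\section{Preliminaries}
\label{sec:prelim}

Let $\mc X$ be a set of $n$ taxa. We write $[ab|cd]$ for the \emph{pairing}
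of four distinct objects into $\{a,b\}$ and $\{c,d\}$. It is a \emph{quartet
of} the tree $T$ if some edge of $T$ separates $a,b$ from $c,d$. Exactly one
of the three pairings of any four taxa is a quartet of $T$.

A pairing of four distinct elements of a linearly ordered set \emph{crosses}
if it pairs the first with the third and the second with the fourth. Again,
exactly one of the three pairings does so. We identify the circle
$\mathbb R/\mathbb Z$ with $[0,1)$. There $[ab|cd]$ crosses precisely when
the chords $ab$ and $cd$ meet.

\begin{proposition}
\label{prop:order}
For every phylogenetic tree $T$ on $\mc X$ there is a random linear order of
$\mc X$ in which the quartets of $T$ never cross, and every other pairing of
four taxa crosses with probability $\frac12$.
\end{proposition}

\begin{proof}
Subdivide an edge of $T$ and take the new vertex as a root. At each non-leaf
vertex, toss an independent fair coin to decide which of its two children is
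on the left, and list the leaves from left to right. The leaves below any
vertex are consecutive in this list.

Let $[ab|cd]$ be a quartet of $T$. One of its pairs, say $\{a,b\}$, lies below
an edge that separates it from the other. Hence neither $c$ nor $d$ is below
the lowest common ancestor $v$ of $a$ and $b$. In the order induced on
$\{a,b,c,d\}$ the taxa $a$ and $b$ are therefore adjacent, so $[ab|cd]$ does
not cross. Reversing the coin at $v$ changes this induced order only by
exchanging $a$ and $b$ (see Figure~\ref{fig:flip}). Thus $[ac|bd]$ and
$[ad|bc]$ are equally likely to be the crossing pairing.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1,
  leaf/.style={circle,draw,fill=white,inner sep=1pt,minimum size=14pt}]
\foreach \sh/\up/\down in {0/a/b, 4.5/b/a} {
  \begin{scope}[xshift=\sh cm]
    \draw[gray] (0,0) circle (1.2);
    \draw[thick] (135:1.2) -- (-0.5,0) -- (225:1.2);
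    \draw[thick] (45:1.2) -- (0.5,0) -- (315:1.2);
    \draw[thick] (-0.5,0) -- (0.5,0);
    \draw[dashed] (135:1.2) -- (315:1.2);
    \draw[dashed] (225:1.2) -- (45:1.2);
    \node[leaf] at (135:1.2) {$\up$};
    \node[leaf] at (225:1.2) {$\down$};
    \node[leaf] at (315:1.2) {$c$};
    \node[leaf] at (45:1.2) {$d$};
  \end{scope}
}
\end{tikzpicture}
\caption{Two drawings of the quartet $[ab|cd]$, with the crossing chords
dashed.}
\label{fig:flip}
\end{figure}

\section{Crossing chords}
\label{sec:chords}

Two random chords of a circle cross with probability $\frac13$. We show that
if every point has a position on each of two circles, then the two crossing
events cannot be negatively correlated. This is a circular counterpart of the
nonnegativity of the sign covariance of~\cite{BerDas}.

\begin{theorem}
\label{thm:chords}
Let $P=(x,y)$ be a random point such that each of $x$ and $y$ is uniform on
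$[0,1)$, and let $P_i=(x_i,y_i)$, $1\le i\le4$, be independent copies of $P$.
The probability $p$ that both $[x_1x_3|x_2x_4]$ and $[y_1y_3|y_2y_4]$ cross is
at least $\frac19$.
\end{theorem}

\subsection{A formula for crossings}

We use the sawtooth function $f(u)=1-2\{u\}$, where $\{u\}$ is the fractional
part of $u$. It is familiar from circular rank correlation
\cite{EvenZohar,FisLee}. Note that $f(-u)=-f(u)$ for $u\notin\mathbb Z$. If
$u$ is uniform modulo $1$, then $f(u)$ is uniform on $[-1,1]$, so it has mean
$0$ and second moment $\frac13$.

Given distinct points $x_1,\ldots,x_k$ of the circle, walk counterclockwise
from $x_1$ to $x_2$, then to $x_3$, and so on back to $x_{k+1}=x_1$. The total
length $w=\sum_i\{x_{i+1}-x_i\}$ is an integer between $1$ and $k-1$, and
$\sum_i f(x_{i+1}-x_i)=k-2w$. For $k=3$ this gives
\begin{equation}
\label{eqn:three}
  \big(f(x_2-x_1)+f(x_3-x_2)+f(x_1-x_3)\big)^2=1.
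\end{equation}
For $k=4$, we have $w=1$ exactly when $x_1,x_2,x_3,x_4$ are in
counterclockwise order. Reversing the sequence replaces $w$ by $4-w$, so $w=3$
exactly when they are in clockwise order. Otherwise $w=2$. Hence
\begin{equation}
\label{eqn:four}
  \Big(\sum_{i=1}^4 f(x_{i+1}-x_i)\Big)^2=
  \begin{cases}
    4 & \text{if $[x_1x_3|x_2x_4]$ crosses,}\\
    0 & \text{otherwise.}
  \end{cases}
\end{equation}

\subsection{The expansion}

\begin{proof}[Proof of Theorem~\ref{thm:chords}]
Almost surely the $x_i$ are distinct, and so are the $y_i$. With indices
modulo $4$, put
\[
  s_i=f(x_{i+1}-x_i),\qquad t_i=f(y_{i+1}-y_i).
\]
By \eqref{eqn:four},
\[
  16p=\E\big[(s_1+s_2+s_3+s_4)^2(t_1+t_2+t_3+t_4)^2\big]
     =\sum_{i,j,k,l}\E[s_is_jt_kt_l].
\]
Think of $s_i$ and $t_i$ as sitting on the edge $P_iP_{i+1}$ of a $4$-cycle.
Each of them has mean $0$ and second moment $\frac13$ when we average over one
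endpoint of its edge and keep all other points fixed. So, as usual for
degenerate $U$-statistics~\cite{Hoe}, a term vanishes if some point is
involved in exactly one of its four factors.

This happens when the edges $i,j,k,l$ have multiplicities $3,1$, since the
single edge has an endpoint off the triple edge. It also happens for
multiplicities $2,1,1$, since the three edges form a path and one of its end
edges is single. What remains are the multiplicities $4$ and $2,2$, and the
$24$ terms that use all four edges. In $16$ of the latter the two $s$-factors
sit on adjacent edges, and in $8$ they sit on opposite edges. Rotating the
indices does not change an expectation, so
\begin{equation}
\label{eqn:expansion}
  16p=\sum_{i\ne j}\E[s_i^2t_j^2]+2\sum_{i\ne j}\E[s_it_is_jt_j]
      +(16A+8B)+\sum_i\E[s_i^2t_i^2],
\end{equation}
where $A=\E[s_1s_2t_3t_4]$ and $B=\E[s_1t_2s_3t_4]$, and the first two sums
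are over ordered pairs. We take the four parts in turn, writing $\E'$ for
expectation conditional on $P_1$ and $P_3$.

\medskip\noindent
(i) \emph{If $i\ne j$, then $\E[s_i^2t_j^2]=\frac19$.}
Average first over an endpoint of edge $i$ that is not on edge $j$.

\medskip\noindent
(ii) \emph{If $i\ne j$, then $\E[s_it_is_jt_j]\ge0$.}
For opposite edges, $s_it_i$ and $s_jt_j$ are independent and identically
distributed, so the expectation is a square. For adjacent edges the same is
true conditionally on their common endpoint, because reversing an edge changes
the signs of both $s_i$ and $t_i$ and so preserves their product.

\medskip\noindent
(iii) \emph{We have $A\ge|B|$, and hence $16A+8B\ge0$.}
Substituting $P_2$ for $P_4$ turns $s_3,t_3,s_4,t_4$ into
$-s_2,-t_2,-s_1,-t_1$. We may therefore write
\[
  g=\E'[s_1t_2]=\E'[t_3s_4],\qquad h=\E'[t_1s_2]=\E'[s_3t_4].
\]
Given $P_1$ and $P_3$, the factors on edges $1,2$ are independent of those on
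edges $3,4$. Thus
\[
  \E[g^2]=\E[s_1t_2t_3s_4]=A,\qquad
  \E[h^2]=\E[t_1s_2s_3t_4]=A,\qquad
  \E[gh]=\E[s_1t_2s_3t_4]=B,
\]
and the claim is the Cauchy--Schwarz inequality.

\medskip\noindent
(iv) \emph{For each $i$ we have $\E[s_i^2t_i^2]\ge\frac19$.}
Let $s=f(x_1-x_3)$ and $t=f(y_1-y_3)$, so that $(s,t)$ is distributed as
$(s_i,t_i)$. By \eqref{eqn:three}, we have $(s_1+s_2+s)^2=1$ and
$(t_3+t_4-t)^2=1$. Expanding these squares and applying $\E'$ gives
\[
  s^2=\tfrac13-2\,\E'[s_1s_2],\qquad t^2=\tfrac13-2\,\E'[t_3t_4].
\]
Multiply the two equations and take expectations. Since
$\E[s_1s_2]=\E[t_3t_4]=0$, the conditional independence used in (iii) yields
$\E[s^2t^2]=\frac19+4A\ge\frac19$.

\medskip
Inserting (i)--(iv) in \eqref{eqn:expansion}, we obtain
$16p\ge\frac{12}9+0+0+\frac49=\frac{16}9$.
\end{proof}

\section{Main result}
\label{sec:main}

It remains to count double crossings in terms of the trees. We pass from a
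pair of orders to a random point with uniform coordinates in the standard way,
as is also done in~\cite{Pachter}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\qd(T_1,T_2)=\delta\binom n4$. Apply Proposition~\ref{prop:order}
independently to $T_1$ and $T_2$, and let
$\pi_1,\pi_2:\mc X\to\{0,\ldots,n-1\}$ give the positions of the taxa in the
two orders. Choose $a_1,\ldots,a_4\in\mc X$ and $u_1,\ldots,u_4\in[0,1)$
uniformly, independently of each other and of the orders, and set
\[
  x_i=\frac{\pi_1(a_i)+u_i}{n},\qquad y_i=\frac{\pi_2(a_i)+u_i}{n}.
\]
Let $C$ be the event that both $[x_1x_3|x_2x_4]$ and $[y_1y_3|y_2y_4]$ cross.
Theorem~\ref{thm:chords} applies for each fixed choice of $\pi_1$ and $\pi_2$,
so $\Prob[C]\ge\frac19$.

Let $D$ be the event that $a_1,\ldots,a_4$ are distinct. It fails with
probability at most $\binom42/n=6/n$. Conditional on $D$, the pairing
$q=[a_1a_3|a_2a_4]$ is a uniformly random pairing of a uniformly random set of
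four taxa, and $C$ says that $q$ crosses in both orders. By
Proposition~\ref{prop:order}, for a given $q$ this has probability $\frac14$
if $q$ is a quartet of neither tree, and probability $0$ otherwise. A set of
four taxa has two pairings that belong to neither tree if the trees agree on
it, and one if they disagree. Therefore
\[
  \frac19\le\Prob[C]\le\Prob[C\mid D]+\frac6n
  =\frac14\cdot\frac{2-\delta}{3}+\frac6n,
\]
which rearranges to $\delta\le\frac23+\frac{72}n$.
\end{proof}

\section{Concluding remarks}

The error term in Theorem~\ref{thm:main} can be improved at no cost. In both
trees, replace each leaf by a rooted binary tree on $m$ copies of that taxon.
Every set of four taxa on which the trees disagreed gives rise to $m^4$ such
sets, so $m^4\qd(T_1,T_2)\le\left(\frac23+\frac{72}{mn}\right)\binom{mn}4$.
Letting $m\to\infty$, we find that
\[
  \qd(T_1,T_2)\le\frac{n^4}{36}
\]
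for every $n\ge4$. For earlier explicit bounds see \cite{Pachter} and
\cite[Corollary~2]{GH}.

Everything discarded in the proof of Theorem~\ref{thm:chords} is a sum of
expectations of explicit squares. Can one use these squares to describe the
pairs of trees that come closest to $n^4/36$?

\end{document}
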